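\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\rep}{rep}

\begin{document}

\title[Irrationality exponents of Sturmian numbers]
{Hall's ray for the irrationality exponents of Sturmian numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Sturmian number is a real number whose expansion in an integer base is a Sturmian word. Bugeaud and Kim showed that the set $\cE$ of irrationality exponents of these numbers has minimum $2.5099\dots$, and that it is the image under $r\mapsto r/(r-1)$ of the set of exponents of repetition of Sturmian words. Ohnaka and Watanabe found its first gap and raised the question of whether it resembles the Lagrange spectrum.

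We prove that $\cE$ has a Hall's ray: in every base, every real number $\mu\geq 3$ is the irrationality exponent of a Sturmian number. We also prove that $\cE$ is closed and that its part below $\frac{3+\sqrt5}{2}$ has Hausdorff dimension less than $0.9$. The ray therefore starts between $2.618$ and $3$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of the results}

\subsection{Classical spectra}

Let $\theta=[0;a_1,a_2,\dots]$ be irrational, with convergents $p_k/q_k$. The \emph{Lagrange spectrum} $L$ consists of the finite values of
$$\limsup_{k\to\infty}\big([a_k;a_{k+1},\dots]+[0;a_{k-1},\dots,a_1]\big).$$
It is closed, and it is the closure of the values given by periodic continued fractions. Its first points are isolated, as Markov showed. At the other end, Hall \cite{Hall} proved that $L$ contains a half-line, now called \emph{Hall's ray}, whose origin was computed by Freiman. These results can be found in \cite{CF}. Between the two regimes $L$ is fractal: by a theorem of Moreira \cite{Mo}, $HD(L\cap(-\infty,t))$ grows continuously from $0$ to $1$, where $HD$ is the Hausdorff dimension.

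Hall's ray comes from the sum of the two continued fractions, which can be chosen independently. If only one of them is kept, the ray disappears. Indeed, Cassaigne \cite{Ca} proved that the set of values of
\begin{equation}\label{eq:onesided}
\limsup_{k\to\infty}\,[a_k;a_{k-1},\dots,a_1]=\limsup_{k\to\infty}\frac{q_k}{q_{k-1}}
\end{equation}
has empty interior.

\subsection{Sturmian spectra}

The \emph{Sturmian words} of slope $\theta$ and intercept $\rho$ are the word $\bs=s_1s_2\cdots$ with
$$s_n=\lfloor n\theta+\rho\rfloor-\lfloor (n-1)\theta+\rho\rfloor$$
and the word defined in the same way with ceilings. For an integer $b\geq2$, the number $\xi=\sum_{n\geq1}s_nb^{-n}$ is a \emph{Sturmian number}. These numbers are transcendental \cite{FM}. The \emph{irrationality exponent} of $\xi$ is the supremum of those $\mu$ for which $|\xi-p/q|<q^{-\mu}$ has infinitely many rational solutions. It does not depend on $b$ (see Theorem \ref{thm:BL}), so we denote it by $\mu(\bs)$. We study the sets
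$$\cE=\{\mu(\bs):\bs\text{ Sturmian}\},\qquad \cE(\theta)=\{\mu(\bs):\bs\text{ Sturmian of slope }\theta\}.$$

For the characteristic word, which has $\rho=\theta$, a theorem of B\"ohmer \cite{Bo} shows that $\mu(\bs)-1$ equals \eqref{eq:onesided}. These words therefore give a subset of $\cE$ with empty interior. For general intercepts, the work of Berth\'e, Holton and Zamboni \cite{BHZ} and of Adamczewski and Bugeaud \cite{AB} shows that $\mu(\bs)>2$, and that $\mu(\bs)=\infty$ exactly when $(a_k)$ is unbounded.

Bugeaud and Kim \cite{BK} introduced the \emph{exponent of repetition}
$$\rep(\bs)=\liminf_{n\to\infty}\frac{r(n,\bs)}{n},$$
where $r(n,\bs)$ is the length of the shortest prefix of $\bs$ in which some word of length $n$ occurs twice. Let $\cR$ be the set of its values on Sturmian words.

\begin{theorem}[Bugeaud--Kim]\label{thm:BK}
Every Sturmian word satisfies $\mu(\bs)=\frac{\rep(\bs)}{\rep(\bs)-1}$. Moreover,
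$$\max\cR=\sqrt{10}-\frac32=1.6622\dots\quad\text{and}\quad\min\cE=\frac53+\frac{4\sqrt{10}}{15}=2.5099\dots.$$
\end{theorem}

Later, Ohnaka and Watanabe \cite{OW} located the gap next to this extreme value.

\begin{theorem}[Ohnaka--Watanabe]\label{thm:OW}
The number $\frac{48+\sqrt{10}}{31}=1.6503\dots$ is an accumulation point of $\cR$, and $\cR$ has no point strictly between it and $\sqrt{10}-\frac32$.
\end{theorem}

They left open whether this accumulation point belongs to $\cR$, and whether $\cR$ has any real similarity to the Lagrange spectrum. Sim \cite{Sim} studied extreme values for a fixed slope, and the first isolated points for the golden slope. Bugeaud and Laurent \cite{BL} expressed $\mu(\bs)$ in terms of the slope and the intercept, and proposed the study of the sets $\cE(\theta)$. To our knowledge, it was not known whether $\cE$ contains an interval, or even whether it has positive Lebesgue measure.

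Our main result is the analogue of Hall's theorem.

\begin{theorem}\label{thm:ray}
We have $[3,\infty]\subset\cE$. More precisely, every real $\mu\geq3$ belongs to $\cE(\theta)$ for uncountably many slopes $\theta$.
\end{theorem}

The same construction produces intervals without changing the slope.

\begin{theorem}\label{thm:slope}
Suppose that all partial quotients of $\theta$ lie in $\{1,2,3\}$, and that every finite word in these three digits occurs in its continued fraction. Then $[4.25,4.29]\subset\cE(\theta)$.
\end{theorem}

The next two theorems continue the analogy with $L$.

\begin{theorem}\label{thm:closed}
The set $\cE\cap\R$ is closed, and its algebraic elements of degree at most two are dense in it.
\end{theorem}

\begin{theorem}\label{thm:dim}
We have $HD\big(\cE\cap(-\infty,\frac{3+\sqrt5}{2}]\big)<0.9$.
\end{theorem}

Thus the largest half-line contained in $\cE$ is $[\mu_*,\infty]$ for some
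$$2.618\ldots=\frac{3+\sqrt5}{2}\leq\mu_*\leq3.$$
We do not determine the exact value of $\mu_*$. Together with Theorems \ref{thm:BK} and \ref{thm:OW}, these results answer both questions of Ohnaka and Watanabe.

\begin{corollary}
The set $\cR$ is compact and contains $[1,\frac32]$, while its part above $\frac{1+\sqrt5}{2}$ has Hausdorff dimension less than $0.9$. In particular, $\frac{48+\sqrt{10}}{31}\in\cR$.
\end{corollary}

\subsection{A dynamical description}

The formula of Bugeaud and Laurent presents $\cE$ as a dynamical Lagrange spectrum. The digits of the slope and of the intercept drive an orbit of a system of projective maps of the plane. The exponent $\mu(\bs)$ is the upper limit, along this orbit, of a height which is the maximum of at most four rational functions.

As in \eqref{eq:onesided}, the height depends on the whole past but on only boundedly many future digits. There is no sum of two Cantor sets to exploit. Instead, we use that the level sets of the rational functions are lines, and that projective maps preserve lines. We construct a bounded family of lines, each of which can be pulled back into the family by a word along which the height is at most $3$. Orbits of height at most $3$ then come arbitrarily close to every line of the family, and this allows us to prescribe the upper limit.

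The principle is that of the blenders of Bonatti and D\'iaz \cite{BD} and of the recurrent compact sets of Moreira and Yoccoz \cite{MY}. Related covering arguments for $L$ are due to Schecker \cite{Sch} and Yamada \cite{Ya}. The concatenation arguments that turn finite words into upper limits, including the proof of Theorem \ref{thm:closed}, follow the classical ones for $L$ \cite{CF}.

\subsection{Structure of the paper}

Section \ref{sec:cover} contains the construction of the family of lines. In Section \ref{sec:formula} we put the formula for $\mu(\bs)$ in dynamical form, and in Section \ref{sec:low} we construct orbits of height at most $3$. Theorems \ref{thm:ray}, \ref{thm:slope}, \ref{thm:closed} and \ref{thm:dim} are proved in Sections \ref{sec:ray}, \ref{sec:slope}, \ref{sec:closed} and \ref{sec:dim}, respectively.

\section{Proof of the existence of a recurrent family of lines}\label{sec:cover}

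A \emph{letter} is a pair of integers $(a,c)$ with $a\geq1$ and $0\leq c\leq a$. We attach to it the affine bijection of $\R^2$ given by
$$T_{(a,c)}(x,y)=(ax+y+a-2c,\;x).$$
For a word $\omega=\ell_1\cdots\ell_n$, we put $T_\omega=T_{\ell_1}\circ\cdots\circ T_{\ell_n}$, so the last letter acts first. In Section \ref{sec:spectra}, the point $z=(x,y)$ will stand for the line $w=x+y\beta$ in a plane with coordinates $(\beta,w)$. For this reason we call $y$ the \emph{gradient} of $z$.

Let $\cW$ consist of the seven words
\begin{gather*}
(1,1),\qquad(2,1),\qquad(2,1)(1,1)(1,0)(2,2),\\
(2,1)(2,2),\qquad(2,1)(3,2),\qquad(3,1)(2,2),\qquad(3,1)(3,2).
\end{gather*}
The first two do most of the work, and the other five repair a gap that they leave.

\subsection{Definition of the family}

Put $g=\frac{\sqrt5-1}{2}$, $s=\sqrt2-1$ and $h=\frac1{\sqrt2}$, and define
\begin{align*}
S&=\{x+sy\geq0,\ x+gy\leq1+g\},&P&=\{x+sy\geq0,\ x+g^2y\leq g\},\\
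H&=\{x+hy\geq h,\ x+gy\leq1+g\},&G&=\{x+g^2y>g,\ x+hy<h\}.
\end{align*}
Since $(2+s)s=(1+s)h=(1+g)g=(2+g)g^2=1$, we have
\begin{equation}\label{eq:markov}
T_{(2,1)}(P)=T_{(1,1)}(H)=S,\qquad S\setminus G\subset P\cup H.
\end{equation}
The preimage $E=T_{(2,1)}^{-1}(G)$ of the gap is the set where $x_-(y)<x<x_+(y)$, with
$$x_-(y)=\frac{g-y}{2+g^2},\qquad x_+(y)=\frac{h-y}{2+h}.$$
For $I\subset\R$, let $E(I)$ be the set of points of $E$ with gradient in $I$. Besides $G$, we will avoid the sets
$$B_1=E\big((\tfrac13,\infty)\big),\quad B_2=T_{(1,1)}^{-1}E\big((\tfrac13,0.49)\cup(0.57,0.75)\big),\quad B_3=T_{(2,1)}^{-1}(B_1).$$

\begin{lemma}\label{lem:bad}
The following bounds hold.
\begin{enumerate}
\item On $G$ we have $x>0.51$ and $y<0.28$. On $E$ we have $y>-0.04$.
\item On $B_1$ we have $x<0.14$.
\item The gradient is greater than $0.19$ on $B_1\cup B_2$, and less than $-\frac12$ on $B_3$.
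\end{enumerate}
\end{lemma}

\begin{proof}
On $G$ we have $g-g^2y<x<h-hy$. Hence $y<\frac{h-g}{h-g^2}<0.28$ and $x>g-0.28g^2>0.51$. The inequality $x_-(y)<x_+(y)$ means that $y>-0.0345\dots$. On $B_1$ we have $x<x_+(\frac13)<0.14$.

A point of $B_2$ has the form $(y,1+x-y)$ with $y<0.75$ and $x>x_-(0.75)>-0.056$. A point of $B_3$ has the form $(y,x-2y)$ with $x<0.14$ and $y>\frac13$. This gives (3).
\end{proof}

Consider the two conditions
\begin{align}
y-(\sqrt3-1)x&\leq1,\label{eq:U}\\
x-(\sqrt3+1)y&\leq1.\label{eq:L}
\end{align}
Let $\Omega_0$ be the set of $z\in S$ which satisfy $y\geq-1$ and \eqref{eq:U}, and which either belong to $P$ or satisfy \eqref{eq:L}. Our family is
$$\Omega=\Omega_0\setminus(G\cup B_1\cup B_2\cup B_3).$$
On $\Omega_0$ we have $x\geq-sy\geq-s-s(\sqrt3-1)x$, and therefore
\begin{equation}\label{eq:xlow}
x\geq-\tfrac12.
\end{equation}
As $y\geq-1$ and $x+gy\leq1+g$, it follows that $\Omega$ is bounded.

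We will use the convex sets
$$P^\circ=P\cap\{-\tfrac12\leq y\leq0.19\},\qquad H^\circ=\{z\in H:-\tfrac12\leq y\leq0.19\text{ and \eqref{eq:L} holds}\}.$$
Both lie in $S\setminus G$. Their points have $x\geq-sy>-0.08$, so they satisfy \eqref{eq:U}. By Lemma \ref{lem:bad}(3),
\begin{equation}\label{eq:safe}
P^\circ\cup H^\circ\subset\Omega.
\end{equation}

\subsection{Recurrence of the family}

Define the affine maps
\begin{align*}
\Phi_1(x,y)&=(10x+3y-2,\;3x+y-1),&\Phi_2(x,y)&=(3x-y+1,\;x),\\
\Phi_3(x,y)&=(5x+8y-4,\;2x+3y-2),&\Phi_4(x,y)&=(3x+4y-2,\;x+y-1),\\
\Phi_5(x,y)&=(2x+3y-2,\;x+y-1).
\end{align*}

\begin{lemma}\label{lem:table}
In each row of Table \ref{tab}, the given map sends $E(I)$ into $\Omega$.
\end{lemma}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|cc|c}
$I=[y_0,y_1]$&map&image of $(x_-(y_i),y_i)$&image of $(x_+(y_i),y_i)$&set\\ \hline
$[-0.04,\frac13]$&$\Phi_1$&$(0.6426,-0.2112)$&$(0.6398,-0.2121)$&$P^\circ$\\
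&&$(0.1952,-0.3081)$&$(0.3807,-0.2525)$&\\ \hline
$[\frac13,0.49]$&$\Phi_2$&$(1.0252,0.1195)$&$(1.0809,0.1381)$&$H^\circ$\\
&&$(0.6713,0.0538)$&$(0.7506,0.0802)$&\\ \hline
$[0.49,0.52]$&$\Phi_3$&$(0.1888,-0.4225)$&$(0.3210,-0.3696)$&$P^\circ$\\
&&$(0.3658,-0.3577)$&$(0.5056,-0.3018)$&\\ \hline
$[0.52,0.57]$&$\Phi_4$&$(0.2035,-0.4388)$&$(0.2874,-0.4109)$&$P^\circ$\\
&&$(0.3405,-0.4098)$&$(0.4319,-0.3794)$&\\ \hline
$[0.57,0.75]$&$\Phi_2$&$(0.4905,0.0202)$&$(0.5819,0.0506)$&$P^\circ$\\
&&$(0.0838,-0.0554)$&$(0.2025,-0.0158)$&\\ \hline
$[0.75,0.94]$&$\Phi_5$&$(0.1392,-0.3054)$&$(0.2183,-0.2658)$&$P^\circ$\\
&&$(0.5497,-0.1952)$&$(0.6479,-0.1460)$&
\end{tabular}
\medskip
\caption{The upper line of each row is for $i=0$ and the lower one for $i=1$. Each coordinate has error less than $10^{-4}$.}\label{tab}
\end{table}

\begin{proof}
The set $E([y_0,y_1])$ lies in the convex hull of the four points $(x_\pm(y_i),y_i)$. The table lists their images. These satisfy all the inequalities defining the convex set in the last column with a margin greater than $10^{-3}$. The tightest case is the point $(0.6713,0.0538)$, where $x+hy>0.709$ while $h<0.7072$. We conclude by convexity and \eqref{eq:safe}.
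\end{proof}

\begin{proposition}\label{prop:cover}
For every $z\in\Omega$ there is $\omega\in\cW$ such that $T_\omega(z)\in\Omega$. If $z\in P$, then $\omega$ can be chosen with last letter $(2,1)$ or $(3,2)$.
\end{proposition}

\begin{proof}
Put $\ell=(2,1)$ if $z\in P$, and $\ell=(1,1)$ otherwise. In the second case, $z$ belongs to $H$ and satisfies \eqref{eq:L}. Write $z=(x,y)$ and $z'=T_\ell(z)=(x',y')$. By \eqref{eq:markov} and \eqref{eq:xlow}, we have $z'\in S$ and $y'=x\geq-\frac12$. In particular, $z'\notin B_3$.

We first check that $z'\in\Omega_0$. If $\ell=(2,1)$, then $x'=2x+y$, so
\begin{align*}
y'-(\sqrt3-1)x'&=-(2\sqrt3-3)x-(\sqrt3-1)y\leq\tfrac12(2\sqrt3-3)+\sqrt3-1<1,\\
x'-(\sqrt3+1)y'&=y-(\sqrt3-1)x\leq1.
\end{align*}
If $\ell=(1,1)$, then $x'=x+y-1$, so
\begin{align*}
y'-(\sqrt3-1)x'&=(2-\sqrt3)\big(x-(\sqrt3+1)y\big)+\sqrt3-1\leq1,\\
x'-\sqrt3\,y'&=y-(\sqrt3-1)x-1\leq0.
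\end{align*}
The last inequality and $y'\geq-\frac12$ give \eqref{eq:L} for $z'$. By Lemma \ref{lem:bad}(1), it also shows that $z'\notin G$ when $\ell=(1,1)$.

If $z'\in\Omega$, we take $\omega=\ell$. Otherwise $z'$ lies in $G$, $B_1$ or $B_2$. To treat these cases, note that
\begin{equation}\label{eq:shear}
T_{(a+1,c+1)}=N\circ T_{(a,c)},\qquad\text{where }N(x,y)=(x+y-1,\;y).
\end{equation}

\emph{Case 1: $z'\in G$.} Then $\ell=(2,1)$ and $z\in E$. Since $z\notin B_1$, we have $z\in E([-0.04,\frac13])$. For $\omega=(3,1)(3,2)$ we get $T_\omega(z)=\Phi_1(z)$, which is in $\Omega$ by Lemma \ref{lem:table}.

\emph{Case 2: $z'\in B_1$.} Since $z\notin B_3$, we have $\ell=(1,1)$. If $y'\geq0.94$, then $x'<x_+(0.94)<-0.086$, which contradicts \eqref{eq:U} for $z'$. Since $z\notin B_2$, we conclude that $y'\in[0.49,0.57]\cup[0.75,0.94]$. By \eqref{eq:shear}, $T_{(2,2)}(z)=N(z')$. We choose $\omega$ as follows:
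$$
\begin{array}{lll}
y'\in[0.49,0.52]:&\omega=(2,1)(1,1)(1,0)(2,2),&T_\omega(z)=\Phi_3(z'),\\
y'\in[0.52,0.57]:&\omega=(3,1)(2,2),&T_\omega(z)=\Phi_4(z'),\\
y'\in[0.75,0.94]:&\omega=(2,1)(2,2),&T_\omega(z)=\Phi_5(z').
\end{array}
$$
In each case $T_\omega(z)\in\Omega$ by Lemma \ref{lem:table}.

\emph{Case 3: $z'\in B_2$.} Let $(u,v)=T_{(1,1)}(z')$, so that $(u,v)\in E([\frac13,0.49]\cup[0.57,0.75])$. Then $z'=(v,1+u-v)$ and $N(z')=(u,1+u-v)$. Take $\omega=(2,1)(2,2)$ if $\ell=(1,1)$, and $\omega=(2,1)(3,2)$ if $\ell=(2,1)$. By \eqref{eq:shear} and Lemma \ref{lem:table},
$$T_\omega(z)=T_{(2,1)}(N(z'))=\Phi_2(u,v)\in\Omega.$$

When $z\in P$, the word we chose is $(2,1)$, $(3,1)(3,2)$ or $(2,1)(3,2)$. This proves the last assertion.
\end{proof}

\subsection{Entering the family}

The line $(\frac2m-1,-1)$ will correspond to the exponent $m+1$. One letter suffices to bring it into $\Omega$.

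\begin{lemma}\label{lem:entry}
For every real $m\geq2$ there is a letter $(a,c)$ with $c\in\{1,2\}$ such that
$$z=T_{(a,c)}\left(\tfrac2m-1,-1\right)=\left(\tfrac{2a}{m}-2c-1,\;\tfrac2m-1\right)$$
belongs to $\Omega$, and such that $z\in P$ if $c=2$.
\end{lemma}

\begin{proof}
Write $z=(x,y)$. If $2\leq m\leq2.13$, take $(a,c)=(4,1)$. Then $x=1+4y$ and $-0.0611\leq y\leq0$. Hence $x+hy>0.712>h$, $x+gy\leq1$ and $x-(\sqrt3+1)y\leq1$, so $z\in H^\circ$.

For any letter, since $g+g^2=1$, the point $z$ belongs to $P$ exactly when
\begin{equation}\label{eq:window}
\frac{a+g^2}{c+1}\leq m\leq\frac{2(a+s)}{2c+1+s}.
\end{equation}
This holds for the following letters and ranges of $m$:
$$
\begin{array}{lll}
(6,2):\ [2.13,2.36],\quad&(4,1):\ [2.20,2.58],\quad&(7,2):\ [2.47,2.73],\\
(5,1):\ [2.70,3.17],&(9,2):\ [3.13,3.47],&(6,1):\ [3.20,3.75].
\end{array}
$$
These ranges cover $[2.13,3.75]$. There $-\frac12\leq y\leq0$, so $z\in P^\circ$.

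If $m\geq3.75$, take $c=1$ and $a=\lfloor2m-g^2\rfloor\geq7$. The first inequality in \eqref{eq:window} holds, that is, $x+g^2y\leq g$. Put $v=\frac{4}{a+1.382}<0.48$. Then $\frac2m>v$, so
$$x>1-1.382v>0,\qquad 2x+y>1-1.764v>0.15.$$
Thus $x+sy=s(2x+y)+(1-2s)x>0$, and $z\in P$. As $x>0$ and $-1<y<0$, we have $z\in\Omega_0\setminus(G\cup B_1\cup B_2)$. Finally, $T_{(2,1)}(z)=(2x+y,x)$ is not in $B_1$, by Lemma \ref{lem:bad}(2). Hence $z\notin B_3$.
\end{proof}

\section{The Sturmian spectra}\label{sec:spectra}

\subsection{Deduction of the dynamical formula for \texorpdfstring{$\mu$}{mu}}\label{sec:formula}

A Sturmian word of slope $\theta=[0;a_1,a_2,\dots]$ is encoded by its \emph{formal intercept} $(b_k)_{k\geq1}$. This is a sequence of integers subject to the Ostrowski rules
$$0\leq b_k\leq a_k,\qquad b_1<a_1,\qquad b_{k+1}=a_{k+1}\ \Longrightarrow\ b_k=0,$$
and every sequence obeying these rules occurs; see \cite{Wo} and \cite[Sections 2--4]{BL}. With $q_{-1}=0$ and $q_0=1$, put
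$$t_k=\sum_{j=1}^kb_jq_{j-1},\qquad r_k=q_k-t_k.$$
The rules imply that $0\leq t_k<q_k$. The following is \cite[Theorem 2.4]{BL}. It is stated there for the number $(b-1)\xi$, which has the same irrationality exponent as $\xi$.

\begin{theorem}[Bugeaud--Laurent]\label{thm:BL}
In every base, $\mu(\bs)$ is the largest of the upper limits, as $k\to\infty$, of the four sequences
\begin{align*}
\nu_k(1)&=2+\frac{t_k}{r_{k+1}},&\nu_k(2)&=2+\frac{r_k}{r_{k+1}+t_k},\\
\nu_k(3)&=1+\frac{q_{k+1}}{r_{k+1}+q_k},&\nu_k(4)&=1+\frac{r_{k+2}}{q_{k+1}}.
\end{align*}
Here $\nu_k(1)$ is counted only when $b_{k+1}<a_{k+1}$ and $b_{k+2}<a_{k+2}$, and $\nu_k(2)$ is counted only when $b_{k+2}<a_{k+2}$.
\end{theorem}

Put $c_k=a_k-b_k$. Sturmian words then correspond to the sequences of letters $(a_k,c_k)_{k\geq1}$ in which $c_1\geq1$, and $c_k=a_k$ whenever $c_{k+1}=0$. We call these sequences \emph{admissible}. Note that two consecutive $c_k$ cannot both vanish. Define
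$$\beta_k=\frac{q_{k-1}}{q_k},\qquad\phi_k=\frac{r_k+q_{k-1}}{q_k},\qquad w_k=2\phi_k-1-\beta_k.$$
We have $w_0=1$ and, for all $k\geq0$,
\begin{equation}\label{eq:strip}
0\leq\beta_k\leq1,\qquad\beta_k\beta_{k+1}\leq\tfrac12,\qquad\beta_k<\phi_k\leq1+\beta_k,\qquad-1\leq w_k\leq2.
\end{equation}

\begin{lemma}\label{lem:formula}
Write $(a,c)=(a_{k+1},c_{k+1})$. Then
\begin{equation}\label{eq:rec}
\beta_{k+1}=\frac{1}{a+\beta_k},\qquad\phi_{k+1}=\frac{c+\phi_k}{a+\beta_k},\qquad w_{k+1}=\frac{2c-a+w_k}{a+\beta_k}.
\end{equation}
Moreover, $\mu(\bs)=\limsup_{k\to\infty}f_k$, where the \emph{height} $f_k$ is
\begin{equation}\label{eq:height}
f_k=\max\left\{1+\frac1{\phi_k},\ \ c+\phi_k,\ \ 1+\frac{c+\phi_k}{c+\beta_k},\ \ 1+\frac{c+\beta_k}{c-1+\phi_k}\right\}.
\end{equation}
The third term is omitted if $c_{k+2}=0$, and the fourth is omitted if $c_{k+1}c_{k+2}=0$.
\end{lemma}

\begin{proof}
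We have $r_{k+1}=cq_k+q_{k-1}-t_k$. Therefore
$$\frac{r_k}{q_k}=\phi_k-\beta_k,\qquad\frac{t_k}{q_k}=1+\beta_k-\phi_k,\qquad\frac{r_{k+1}}{q_k}=c-1+\phi_k.$$
These identities give \eqref{eq:rec}. They also show that the four terms in \eqref{eq:height} are, in order, $\nu_{k-1}(3)$, $\nu_{k-1}(4)$, $\nu_k(2)$ and $\nu_k(1)$.
\end{proof}

For $z=(x,y)$, let $D_k(z)=x+y\beta_k-w_k$. It vanishes when $(\beta_k,w_k)$ lies on the line represented by $z$. By \eqref{eq:rec},
\begin{equation}\label{eq:dual}
D_{k+1}(z)=\beta_{k+1}\,D_k\big(T_{(a_{k+1},c_{k+1})}(z)\big).
\end{equation}
This is the sense in which the maps of Section \ref{sec:cover} pull back lines. The level sets of $\phi_k$ are lines, since for every real $\psi$
\begin{equation}\label{eq:level}
D_k(2\psi-1,-1)=2(\psi-\phi_k).
\end{equation}

\subsection{Orbits of height at most 3}\label{sec:low}

\begin{lemma}\label{lem:low}
In an admissible sequence, the following hold.
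\begin{enumerate}
\item If $c_{k+1}=1$ and $w_k\geq0$, then $f_k\leq3$.
\item If $c_{k+1}\geq2$, the last two terms of \eqref{eq:height} are at most $3$. In particular, $f_k\leq3$ if $c_{k+1}=2$ and $\frac12\leq\phi_k\leq1$.
\item We have $w_{k+1}\geq0$ if $2c_{k+1}>a_{k+1}$, and also if $2c_{k+1}=a_{k+1}$ and $w_k\geq0$.
\item If $w_k\geq0$ and the letters in positions $k+1,\dots,k+n$ form a word of $\cW$, then $f_k,\dots,f_{k+n-1}\leq3$ and $w_{k+n}\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition $w_k\geq0$ means that $\phi_k\geq\frac{1+\beta_k}{2}$. With this remark, (1), (2) and (3) follow directly from \eqref{eq:strip}, \eqref{eq:rec} and \eqref{eq:height}.

We turn to (4). The inequality $w_{k+n}\geq0$ follows from (3). Every word of $\cW$ begins with a letter with $c=1$, so $f_k\leq3$ by (1). This settles the words of length one. Observe next that
\begin{equation}\label{eq:half}
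w_j\geq0\quad\Longrightarrow\quad\frac12\leq\frac{1+\phi_j}{a+\beta_j}\leq1\quad\text{for }a\in\{2,3\}.
\end{equation}
For the words of length two, this gives $\frac12\leq\phi_{k+1}\leq1$, and (2) applies.

It remains to consider $(2,1)(1,1)(1,0)(2,2)$. Here $w_{k+1},w_{k+2}\geq0$ by (3), and $\phi_{k+1}\leq1$ by \eqref{eq:half}. Hence $f_{k+1}\leq3$ by (1). In $f_{k+2}$ we have $c=0$, so the fourth term is omitted. The first two terms are at most $3$, because $\frac12\leq\phi_{k+2}\leq2$. The third is
$$1+\frac{\phi_{k+2}}{\beta_{k+2}}=2+\phi_{k+1}\leq3.$$
Finally, $\phi_{k+3}=\frac{1+\phi_{k+1}}{2+\beta_{k+1}}$ lies in $[\frac12,1]$ by \eqref{eq:half}, so $f_{k+3}\leq3$ by (2).
\end{proof}

The only letter with $c=0$ that appears in $\cW$ is preceded by $(1,1)$. Consequently, any infinite concatenation of words of $\cW$ and of letters with $c\geq1$ is admissible.

\begin{lemma}\label{lem:approach}
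There is an absolute constant $C$ with the following property. For every $z\in\Omega$ and $n\geq1$ there is a concatenation $\Gamma_n$ of $n$ words of $\cW$ such that, whenever $\Gamma_n$ occurs in an admissible sequence and ends at position $k$,
$$|D_k(z)|\leq C\,2^{-n/2}.$$
If $z\in P$, we have in addition $\phi_k\leq1$.
\end{lemma}

\begin{proof}
Starting from $z_0=z$, Proposition \ref{prop:cover} gives words $\omega_i\in\cW$ with $z_i=T_{\omega_i}(z_{i-1})\in\Omega$ for all $i\geq1$. Let $\Gamma_n=\omega_n\cdots\omega_2\omega_1$, so that $T_{\Gamma_n}(z)=z_n$. If $\Gamma_n$ occupies the positions $j+1,\dots,k$, then \eqref{eq:dual} gives
$$D_k(z)=\beta_{j+1}\cdots\beta_k\,D_j(z_n).$$
The last factor is uniformly bounded, because $\Omega$ is bounded. Since $k-j\geq n$, the product of the other factors is at most $2^{-\lfloor n/2\rfloor}$ by \eqref{eq:strip}.

If $z\in P$, we take $\omega_1$ with last letter $(2,1)$ or $(3,2)$. Then $c_k=a_k-1$, so $\phi_k\leq1$ by \eqref{eq:strip} and \eqref{eq:rec}.
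\end{proof}

\subsection{Hall's ray for \texorpdfstring{$\cE$}{E}}\label{sec:ray}

\begin{proof}[Proof of Theorem \ref{thm:ray}]
The value $\infty$ is attained when all $b_k$ vanish and $(a_k)$ is unbounded, since then $f_k\geq a_{k+1}$.

Let $\mu\geq3$ be real, and put $m=\mu-1$. Let $\ell=(a,c)$ and $z\in\Omega$ be given by Lemma \ref{lem:entry}, and let $\Gamma_n$ be the words attached to $z$ by Lemma \ref{lem:approach}. Choose letters $\lambda_n\in\{(1,1),(2,1)\}$ arbitrarily, and consider the admissible sequence
$$\Gamma_1\;\ell\;(2,2)\;\lambda_1\quad\Gamma_2\;\ell\;(2,2)\;\lambda_2\quad\Gamma_3\;\ell\;(2,2)\;\lambda_3\quad\cdots.$$
We have $w_0=1$, and $w\geq0$ after each letter $(2,2)$ by Lemma \ref{lem:low}(3). By Lemma \ref{lem:low}(4), we get $f_k\leq3$ whenever the position $k+1$ lies in one of the words $\Gamma_n$ or $\lambda_n$. We also get $w_{k_n}\geq0$, where $k_n$ is the last position of $\Gamma_n$. Only the heights $f_{k_n}$ and $f_{k_n+1}$ remain to be examined.

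If $c=1$, then $f_{k_n}\leq3$ by Lemma \ref{lem:low}(1). If $c=2$, then $z\in P$, so $\frac12\leq\phi_{k_n}\leq1$ and $f_{k_n}\leq3$ by Lemma \ref{lem:low}(2).

By \eqref{eq:dual}, \eqref{eq:level} and Lemma \ref{lem:approach},
$$2\left|\frac1m-\phi_{k_n+1}\right|=\beta_{k_n+1}\,|D_{k_n}(z)|\longrightarrow0.$$
The letter in position $k_n+2$ is $(2,2)$. Hence the first term of $f_{k_n+1}$ tends to $1+m=\mu$, the second tends to $2+\frac1m<3$, and the other two are at most $3$. Thus $f_{k_n+1}\to\mu$, and the Sturmian word defined by our sequence has exponent $\mu$ by Lemma \ref{lem:formula}. Different choices of $(\lambda_n)$ give different slopes.
\end{proof}

\subsection{Intervals for a fixed slope}\label{sec:slope}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
Let $\psi\in[1.25,1.29]$, and put
$$z=T_{(2,1)(1,1)}(2\psi-1,-1)=(6\psi-7,\;2\psi-3).$$
This point lies on the segment from $(0.5,-0.5)$ to $(0.74,-0.42)$, which is contained in $P^\circ$. Let $\Gamma_n$ be the words attached to $z$ by Lemma \ref{lem:approach}, and put
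$$\Gamma_n'=\Gamma_n\,(2,1)(1,1)(3,3).$$
The first entries of the letters of $\Gamma_n'$ form a word in $\{1,2,3\}$. By hypothesis, this word occurs infinitely often among the partial quotients of $\theta$. Select successive disjoint occurrences, one for each $n$, and define $c_k$ on the $n$-th one so that it spells $\Gamma_n'$. At all other positions use the letter $(1,1)$, $(2,1)$ or $(3,2)$, according to the value of $a_k$. This defines a Sturmian word of slope $\theta$.

By Lemma \ref{lem:low}(3) and (4), we have $w\geq0$ at the start and at the end of each $\Gamma_n$, and before each letter outside these words. By Lemma \ref{lem:low} and the bound $\phi_k\leq2$, every height is at most $4$, except at the positions $k_n$ that immediately precede a letter $(3,3)$. At those positions $f_{k_n}=3+\phi_{k_n}$. By \eqref{eq:dual}, \eqref{eq:level} and Lemma \ref{lem:approach}, we have $\phi_{k_n}\to\psi$. The exponent is therefore $3+\psi$.
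\end{proof}

\subsection{Closedness of \texorpdfstring{$\cE$}{E}}\label{sec:closed}

We first show that a height is almost determined by the nearby letters.

\begin{lemma}\label{lem:memory}
For every $A\geq1$ there is a sequence $\varepsilon_n\to0$ with the following property. Suppose that two admissible sequences have the same block of radius $n\geq2$ around the positions $k$ and $\tilde k$, respectively, and that $a\leq A$ in this block. Then their heights at these positions differ by at most $\varepsilon_n$.
\end{lemma}

\begin{proof}
Align the two blocks, and mark the quantities of the second sequence with a tilde. Inside the block, \eqref{eq:rec} gives
\begin{align*}
|\beta_j-\tilde\beta_j|&=\beta_j\tilde\beta_j\,|\beta_{j-1}-\tilde\beta_{j-1}|,\\
|\phi_j-\tilde\phi_j|&\leq\beta_j\,|\phi_{j-1}-\tilde\phi_{j-1}|+(A+2)\,|\beta_j-\tilde\beta_j|.
\end{align*}
By \eqref{eq:strip}, both differences are $O_A(n2^{-n/2})$ at the centre. The two heights involve the same terms of \eqref{eq:height}, and all denominators in these terms are at least $\frac1{A+1}$. The lemma follows.
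\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Let $\mu_j\in\cE\cap\R$ converge to a real number $\mu$, and let $\eta_j$ be an admissible sequence with exponent $\mu_j$. Put $A=(1+\sup_j\mu_j)^2$. Since
$$a_{k+1}\leq\frac{c_{k+1}+\phi_k}{\phi_{k+1}}\leq f_kf_{k+1},$$
each $\eta_j$ eventually has $a_k\leq A$. We can thus take a bi-infinite limit $\zeta^j$ of shifts of $\eta_j$, along positions where the height tends to $\mu_j$. After passing to a subsequence, there is a bi-infinite sequence $\zeta$ which agrees with $\zeta^j$ on $[-j,j]$ for every $j$.

For each $j\geq3$, choose positions $k_j$ and $k_j'>k_j+2j$ in $\eta_j$ such that:
\begin{itemize}
\item the block of radius $j$ around each of them is $\zeta_{-j}\cdots\zeta_j$;
\item $a_k\leq A$ and $f_k<\mu_j+\frac1j$ for all $k\geq k_j-j$;
\item $f_{k_j'}>\mu_j-\frac1j$.
\end{itemize}
Let $V_j$ be the word in the positions $k_j+1,\dots,k_j'$ of $\eta_j$. It begins with $\zeta_1\cdots\zeta_j$ and ends with $\zeta_{-j}\cdots\zeta_0$.

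The sequence $V_3V_4V_5\cdots$ is admissible, once we delete its first letter if that letter has $c=0$. For $j\geq4$, each block of radius $j-1$ centred in $V_j$ is the same as the corresponding block of $\eta_j$. By Lemma \ref{lem:memory}, the largest height on $V_j$ is within $\frac1j+\varepsilon_{j-1}$ of $\mu_j$. The exponent of this sequence is therefore $\mu$, and $\cE\cap\R$ is closed.

In the same way, the exponent of the periodic sequence $V_jV_jV_j\cdots$ tends to $\mu$. Taking $(\mu_j)$ constant, we see that the exponents of periodic sequences are dense in $\cE\cap\R$. For a periodic sequence, the proof of Lemma \ref{lem:memory} shows that $(\beta_k,\phi_k)$ converges along each residue class modulo the period. The limit $\beta$ is a quadratic irrational. By \eqref{eq:rec}, the limit $\phi$ satisfies an equation $\phi=u+v\phi$ with $u,v\in\Q(\beta)$ and $0<v<1$. Hence the exponent lies in a real quadratic field.
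\end{proof}

\subsection{Estimates on the Hausdorff dimension of the beginning of \texorpdfstring{$\cE$}{E}}\label{sec:dim}

Recall that $g=\frac{\sqrt5-1}{2}$, so that $\frac{3+\sqrt5}{2}=2+g$.

\begin{lemma}\label{lem:blocks}
An admissible sequence with exponent less than $2+g$ is eventually a concatenation of the words $(1,1)$ and $(2,1)(1,1)$.
\end{lemma}

\begin{proof}
All statements below are for large $k$, so that $f_k<2+g$. The first term of \eqref{eq:height} gives $\phi_k>g$, and the second then gives $c_{k+1}\leq1$. If $c_{k+1}=0$, then $c_k,c_{k+2}\geq1$, and the third term equals $1+c_k+\phi_{k-1}>2+g$. Hence $c_k=1$ for all large $k$.

The fourth term of $f_{k+1}$ and the second term of $f_k$ now give
\begin{equation}\label{eq:digit}
a_{k+1}+1+\beta_k<(1+g)(1+\phi_k)<(1+g)(2+g)<4.24.
\end{equation}
Thus the partial quotients are eventually at most $3$. Then $\beta_k\geq\frac14$, and \eqref{eq:digit} shows that they are eventually at most $2$. If $a_k=2$, then $\beta_k\geq\frac13$ and $\phi_k\leq1$. The first inequality in \eqref{eq:digit} gives $a_{k+1}<2(1+g)-\frac43<2$, so $a_{k+1}=1$.
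\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
The two words in Lemma \ref{lem:blocks} act on $(\beta,\phi)$ by
$$F_1(\beta,\phi)=\left(\frac1{1+\beta},\frac{1+\phi}{1+\beta}\right),\qquad F_2(\beta,\phi)=\left(\frac{2+\beta}{3+\beta},1+\frac{\phi}{3+\beta}\right).$$
Both maps preserve the convex set
$$\Delta=\{\tfrac47\leq\beta\leq\tfrac34,\ \beta\leq\phi\leq1+\beta\}.$$
Put $\rho_1=\frac7{11}$ and $\rho_2=\frac7{25}$. Writing $F_i=(\beta',\phi')$, we have on $\Delta$
$$\left|\frac{\partial\beta'}{\partial\beta}\right|\leq\rho_i^2,\qquad\left|\frac{\partial\phi'}{\partial\beta}\right|\leq3\rho_i^2,\qquad\left|\frac{\partial\phi'}{\partial\phi}\right|\leq\rho_i.$$
Since $\rho_i\leq\frac23$, the map $F_i$ has Lipschitz constant at most $\rho_i$ for the norm $6|\beta|+|\phi|$. Let $\Lambda\subset\Delta$ be the attractor of $F_1$ and $F_2$. As
$$\rho_1^{0.9}+\rho_2^{0.9}<0.666+0.319<1,$$
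the natural covers of $\Lambda$ give $HD(\Lambda)<0.9$.

Now take a sequence with exponent $\mu<2+g$. Its partial quotients are eventually at most $2$, so eventually $\frac13\leq\beta_k\leq\frac34$, and $\beta_k\geq\frac47$ whenever $a_k=1$. Thus $(\beta_k,\phi_k)$ eventually lies in $\Delta$ at the end of each word of the concatenation. Every accumulation point of $(\beta_k,\phi_k)$ therefore belongs to $\Lambda\cup\Lambda'$, where $\Lambda'$ is the image of $\Lambda$ under $(\beta,\phi)\mapsto\big(\frac1{2+\beta},\frac{1+\phi}{2+\beta}\big)$.

By Lemma \ref{lem:formula}, $\mu$ is the value of one of the four terms of \eqref{eq:height}, with $c=1$, at a point of $\Lambda\cup\Lambda'$. These four functions are Lipschitz on that set. Hence $\cE\cap(-\infty,2+g)$ is contained in finitely many Lipschitz images of $\Lambda$, and its Hausdorff dimension is less than $0.9$.
\end{proof}

\end{document}
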